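# The inf-sup constant of the divergence on triangles, circumscribed polygons, rectangles and edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the inf-sup (LBB) constant of every triangle, and of every convex polygon circumscribed about a circle. It satisfies $\beta^2=\frac12-\frac{\sin\omega}{2\omega}$, where $\omega$ is the smallest angle. This also gives the sharp Friedrichs and Korn constants. We further prove that $\beta^2=\frac12-\frac1\pi$ for all rectangles of aspect ratio at most $3/2$. Finally, we show that the Cosserat edge symbol has no positive spectrum below the transversal essential spectrum, answering a question of Costabel, Crouzeix, Dauge and Lafranche.

## 1. Introduction

For a bounded Lipschitz domain $\Omega\subset\mathbb R^2$, let $L^2_0$ be the space of real square-integrable functions of mean zero. The stability constant of the Stokes problem is
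$$\beta(\Omega)=\inf_{q\in L^2_0}\ \sup_{v\in H^1_0(\Omega)^2}\frac{(q,\operatorname{div}v)}{\|q\|\,\|\nabla v\|}>0 .$$
Its square is the bottom of the spectrum of the Cosserat operator $S=\operatorname{div}\Delta^{-1}\nabla$ on $L^2_0$, where $\Delta$ is the Dirichlet Laplacian. The Friedrichs and Korn constants are
$$\kappa(\Omega)=\sup_{f\text{ holomorphic},\ \int f=0}\frac{|\int f^2|}{\int|f|^2},\qquad K(\Omega)=\sup_{u\in H^1,\ \int\operatorname{curl}u=0}\frac{\|\nabla u\|^2}{\|\varepsilon(u)\|^2},$$
where $\varepsilon(u)$ is the symmetric gradient. Write $k(\omega)=\sin\omega/\omega$. This function decreases on $(0,\pi)$.

### Previously known results

Finding these constants for polygons is a problem going back to Horgan and Payne [HP]. Costabel, Crouzeix, Dauge and Lafranche [CCDL, Theorem 3.3] proved that on a convex polygon with smallest angle $\omega$,
$$\operatorname{spec}_{\rm ess}S=\Big[\frac{1-k(\omega)}2,\frac{1+k(\omega)}2\Big]\cup\{1\}.\tag{1}$$
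The resulting upper bound for $\beta$ is due to Stoyan [St]. The difficulty is to decide whether there are eigenvalues below this interval.

* **Circumscribed polygons.** The Horgan–Payne estimate [HP, CD] gives $\beta\ge\sin(\omega/4)$. Liu [L3] recently proved $\beta^2=(1-k(\omega))/2$ for *regular* polygons, by an argument that relies on their rotational symmetry. For individual polygons, [L1] gives computer-verified enclosures. To my knowledge, no exact value was known for a non-regular polygon.
* **Rectangles.** Long rectangles have eigenvalues below the interval [CCDL]. By [L1], this already happens at aspect ratio $8/5$. Their absence was known only for the square [L3].
* **Edges.** Let $\Gamma$ be a plane sector of opening $\omega\in(0,2\pi)$, and put $D=(\partial_1,\partial_2,i\xi)^{\mathsf T}$. The Fredholm theory at a three-dimensional edge requires invertibility of
$$L_\sigma(\xi)=\sigma(\partial_1^2+\partial_2^2-\xi^2)-DD^{\mathsf T}:H^1_0(\Gamma)^3\to H^{-1}(\Gamma)^3 .$$
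Whether this family has eigenvalues $0<\sigma<(1-|k(\omega)|)/2$ was left open in [CCDL, Remark 4.2].

### New results

**Theorem A.** *Let $P$ be a convex polygon all of whose sides touch a circle with centre $O$ and radius $\rho$. For example, $P$ may be any triangle. Let $\omega$ be its smallest angle and $k=k(\omega)$. Every integrable holomorphic function $F$ on $P$ satisfies*
$$\Big|\int_PF-\pi\rho^2F(O)\Big|\le k\int_P|F|.\tag{2}$$
*The whole spectrum of $S$ is the set (1), and*
$$\beta(P)^2=\frac12-\frac{\sin\omega}{2\omega},\qquad \kappa(P)=\frac{\sin\omega}{\omega},\qquad K(P)=\frac{4\omega}{\omega-\sin\omega}.$$

This contains the theorem of [L3]. For the right isosceles triangle it gives $\beta^2=\frac12-\frac{\sqrt2}{\pi}$.

**Theorem B.** *Every rectangle with side ratio in $[2/3,3/2]$ has $\beta^2=\frac12-\frac1\pi$.*

By [L1], this fails at ratio $8/5$. We do not determine the exact transition.

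**Theorem C.** *For every $\omega\in(0,2\pi)$ and every real $\xi\neq0$, the operator $L_\sigma(\xi)$ is invertible whenever $0<\sigma<(1-|k(\omega)|)/2$.*

### Method

Kohr, Nistor and Wendland [KNW] embed the Stokes operator in a family that includes, in flat space,
$$\Xi_{0,V_0}(u,p)=(-\Delta u-\nabla\operatorname{div}u+\nabla p,\ -\operatorname{div}u-V_0p).$$
They build layer potentials from a pseudoinverse on a closed manifold containing the domain, so that constant pressures cost only a rank-one term. A boundary symbol then gives the Fredholm property, and Green's identity gives injectivity.

For $V_0=-\sigma/(1+\sigma)$, the equation $\Xi_{0,V_0}(u,p)=0$ becomes the Cosserat equation $\sigma\Delta u=\nabla\operatorname{div}u$. Our problem therefore resembles the injectivity step of their scheme, but for *negative* $V_0$, where the energy has no sign. Their theorems assume a smooth boundary and $V_0\ge0$.

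For rectangles we use single-layer potentials on the torus obtained by reflection. For Theorems A and C we insert an explicit multiplier into Green's identity. Its singular part comes from the polar angle, which is the double-layer potential of a ray. Multiplier identities in this subject go back to [HP, Pa], and Liu [L1, L2] uses them for numerical certificates. The main new ingredient here is Lemma 2, which gives exact corner multipliers that fit together for arbitrary unequal angles.

## 2. Preliminaries

Identify $\mathbb R^2$ with $\mathbb C$, and let $\partial,\bar\partial$ be the Wirtinger derivatives. For $u=u_1+iu_2$ we have $2\partial u=\operatorname{div}u+i\operatorname{curl}u$. For $u\in H^1_0$ we have $\|\partial u\|=\|\bar\partial u\|=\frac12\|\nabla u\|$.

Let $Q$ be the orthogonal projection of $L^2(\Omega;\mathbb C)$ onto the closed subspace $\partial H^1_0$. Its kernel consists of the holomorphic $L^2$ functions.

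For $q\in L^2_0$, define $u_q\in H^1_0$ by $(\nabla u_q,\nabla v)=(q,\operatorname{div}v)$ for all $v\in H^1_0$. Then $Sq=\operatorname{div}u_q$. Put $Cq=\operatorname{curl}u_q\in L^2_0$. The definition of $u_q$ says that $Qq=2\partial u_q$. Together with $Q^2=Q=Q^*$, this gives
$$Qq=Sq+iCq,\qquad \|Sq\|^2+\|Cq\|^2=(Sq,q),\qquad (I-S)C=CS.\tag{3}$$

The next lemma is standard; compare [HP, CD, L2].

**Lemma 1.** *If $\sigma\in\operatorname{spec}S$ and $\sigma\ne1$, then $|1-2\sigma|\le\kappa(\Omega)$.*

*Proof.* Take $\|q_n\|=1$ with $(S-\sigma)q_n\to0$. The functions $f_n=q_n-Qq_n$ are holomorphic and have mean zero. By (3),
$$\|\operatorname{Re}f_n\|^2\to(1-\sigma)^2,\qquad \|\operatorname{Im}f_n\|^2\to\sigma(1-\sigma).$$
Hence $\operatorname{Re}\int f_n^2\big/\|f_n\|^2\to1-2\sigma$. ∎

## 3. The corner multiplier

Fix $0<\alpha<\pi/2$. Let $D_\alpha$ be the closed kite with vertices $0$, $T_\pm=e^{\pm i\alpha}\cos\alpha$ and $1$. It has angle $2\alpha$ at $0$ and right angles at $T_\pm$.

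**Lemma 2.** *There is a Lipschitz function $\Psi_\alpha:D_\alpha\to\mathbb C$ such that*

1. *$\Psi_\alpha(\zeta)=|\zeta-T_\pm|^2$ on the segments $[0,T_\pm]$;*
2. *$\Psi_\alpha=0$ on the segments $[T_\pm,1]$ and near $1$;*
3. *$|\bar\partial\Psi_\alpha(\zeta)|\le k(2\alpha)\,|1-\zeta|$ almost everywhere.*

*Proof.* Write $\zeta=re^{i\theta}$, and set
$$k=k(2\alpha),\qquad\gamma=\alpha\cot\alpha\in(0,1),\qquad \ell(\theta)=\frac{\alpha\cos(\alpha-\theta)}{\sin\alpha}=\gamma\cos\theta+\alpha\sin\theta .$$
Then $k\gamma=\cos^2\alpha$, and $D_\alpha=\{|\theta|\le\alpha,\ r\ell(|\theta|)\le\gamma\}$.

**Step 1: an angular profile.** Put $\theta_1=4\alpha/7<1$, and define $c$ by $\ell(\theta_1)=1+c\theta_1^2$. We claim that
$$0\le c\le 0.3.\tag{4}$$
The lower bound follows from $\sin\alpha/\alpha\le\cos(\alpha/2)\le\cos(3\alpha/7)$.

For the upper bound, put $x=\alpha^2<5/2$. Taylor's inequalities give
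$$\cos\frac{3\alpha}7\le1-\frac{9x}{98}+\frac{27x^2}{19208}\le1-0.088x,$$
$$\frac{\sin\alpha}\alpha\ge1-\frac x6+\frac{x^2}{120}-\frac{x^3}{5040}\ge1-\frac x6+\frac{x^2}{128}.$$
Consequently
$$(1+0.096x)\frac{\sin\alpha}\alpha\ge1-x(0.0707+0.0082x-0.00075x^2)\ge1-0.087x,$$
because the quadratic in parentheses increases on $[0,5/2]$. Thus $\ell(\theta_1)\le1+0.096\alpha^2=1+0.294\,\theta_1^2$, which proves (4).

Define an even, positive, Lipschitz function $v$ on $[-\alpha,\alpha]$ by
$$v(\theta)=\begin{cases}1+c\theta^2,&|\theta|\le\theta_1,\\ \ell(|\theta|),&\theta_1\le|\theta|\le\alpha.\end{cases}$$
On $[0,\theta_1]$ the function $v-\ell$ is convex, and it vanishes at $\theta_1$. Since $\sin(3\alpha/7)\ge\frac37\sin\alpha$, its left derivative there is
$$2c\theta_1-\frac{\alpha\sin(3\alpha/7)}{\sin\alpha}\le\frac{2.4\alpha}7-\frac{3\alpha}7<0 .$$
Therefore $v(\theta)\ge\ell(|\theta|)$ on all of $[-\alpha,\alpha]$.

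**Step 2: the function.** Put $t=rv(\theta)/\gamma$ and
$$\Psi_\alpha(\zeta)=k\,(1-t)_+\,\big[\gamma(1+t)-2\zeta(\gamma-i\theta)\big].$$
This function is Lipschitz and satisfies $\Psi_\alpha(\bar\zeta)=\overline{\Psi_\alpha(\zeta)}$. So it suffices to consider $\theta\ge0$.

On $[T_+,1]$ we have $t\ge1$, because $v\ge\ell$. At $\zeta=1$ we have $t=1/\gamma>1$. This proves property 2.

On $\theta=\alpha$ we have $t=r/\cos\alpha$ and $\zeta(\gamma-i\alpha)=r\alpha/\sin\alpha=\gamma t$. Hence $\Psi_\alpha=k\gamma(1-t)^2=(\cos\alpha-r)^2$ there, which is property 1.

**Step 3: reduction of property 3.** Only the region $t<1$ matters. We have
$$\bar\partial t=\frac{e^{i\theta}(v+iv')}{2\gamma},\qquad \bar\partial(2i\theta\zeta)=-e^{2i\theta},\qquad \zeta=\frac{t\gamma e^{i\theta}}v .$$
These formulas give
$$\bar\partial\Psi_\alpha=-ke^{2i\theta}\big[(1-t)+tW\big],\qquad 1-\zeta=(1-t)+tZ,$$
where
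$$W=\Big(1+\frac{iv'}v\Big)\big(ve^{-i\theta}-\gamma+i\theta\big),\qquad Z=1-\frac{\gamma e^{i\theta}}v .$$
On expanding the squared moduli, we see that property 3 follows from
$$|W|\le|Z|\qquad\text{and}\qquad\operatorname{Re}W\le\operatorname{Re}Z.\tag{5}$$

**Step 4: the range $\theta_1<\theta\le\alpha$.** Here $v=\ell$. With $\lambda=\sin\theta/\cos(\alpha-\theta)$, substitution gives
$$Z=\lambda(\sin\alpha-i\cos\alpha),\qquad W=\lambda e^{i(\alpha-2\theta)}g,\qquad g=\alpha-\theta+i(\theta\cot\theta-\alpha\cot\alpha).$$
So (5) holds if $|g|\le\sin\alpha$.

Write $\theta\cot\theta=1-\sum_{n\ge1}a_n\theta^{2n}$, where all $a_n>0$. Using $\alpha^{2n}\le(2\alpha/\pi)(\pi/2)^{2n}$, we get
$$0\le\operatorname{Im}g\le\frac{2\alpha}\pi\sum_na_n\Big[\Big(\frac\pi2\Big)^{2n}-\Big(\frac{2\pi}7\Big)^{2n}\Big]=\frac{4\alpha}7\cot\frac{2\pi}7 .$$
Also $0\le\operatorname{Re}g\le3\alpha/7$, and $\cot(2\pi/7)<0.8$. Hence
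$$|g|\le\frac{\sqrt{19.24}}7\,\alpha<0.63\,\alpha<\frac{2\alpha}\pi\le\sin\alpha .$$

**Step 5: the range $0\le\theta<\theta_1$.** Here $\theta<1$, so $\cos\theta>\frac12$. Put
$$N=v^2+v'^2,\qquad W_0=\Big(1+\frac{iv'}v\Big)(ve^{-i\theta}+i\theta).$$
By (4) and the inequality $\sec^2\theta\ge1+\theta^2+\frac23\theta^4$,
$$1\le N\le1+\theta^2+\frac{\theta^4}{10}\le\min\Big\{3,\ \sec^2\theta-\frac{\theta^4}2\Big\}.$$
Since $\theta-c\theta^3\le\theta/v\le\theta$, Taylor's inequalities and (4) give $|\theta/v-\sin\theta|\le\theta^3/6$. Therefore
$$|W_0|^2=N\Big[\cos^2\theta+\Big(\frac\theta v-\sin\theta\Big)^2\Big]\le1-\frac{\theta^4}8+\frac{\theta^6}{12}\le1 .$$
As $v\ge1$, it follows that
$$\operatorname{Re}W=\operatorname{Re}W_0-\gamma\le1-\gamma\le\operatorname{Re}Z .$$
Finally, $\delta=\gamma(2v\cos\theta-\gamma)/v^2$ is positive, so
$$|W|^2=|W_0|^2-N\delta\le1-\delta=|Z|^2 .$$
This proves (5) and the lemma. ∎

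## 4. Proof of Theorem A

**Inequality (2).** Take $O=0$. Let $A_j\in\mathbb C$ be the vertices of $P$ and $2\alpha_j$ their angles. The radii to the points of contact cut $P$ into kites, and $z\mapsto1-z/A_j$ maps the $j$th kite onto $D_{\alpha_j}$. On that kite define
$$\Psi(z)=|A_j|^2\,\Psi_{\alpha_j}(1-z/A_j).$$
The pieces vanish on the common radii, so $\Psi$ has no jumps and is Lipschitz on $\overline P$. It vanishes near $0$. By Lemma 2, Pythagoras' theorem and the inequality $k(2\alpha_j)\le k$,
$$\Psi=|z|^2-\rho^2\ \text{ on }\partial P,\qquad |\bar\partial\Psi|\le k|z|\ \text{ a.e. in }P .$$
If $F$ is holomorphic near $\overline P$, Green's and Cauchy's formulas give
$$\int_PF=\frac1{2i}\oint_{\partial P}\bar zF\,dz=\frac1{2i}\oint_{\partial P}\frac{\rho^2+\Psi}{z}F\,dz=\pi\rho^2F(0)+\int_P\frac{\bar\partial\Psi}{z}F .$$
This proves (2) for such $F$. The general case follows because $F(\lambda z)\to F(z)$ in $L^1(P)$ as $\lambda\uparrow1$.

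**The constants $\kappa$ and $\beta$.** Let $f\in L^2(P)$ be holomorphic with mean zero. Multiply it by a unimodular constant so that $\int f^2\ge0$. Put $b=\operatorname{Re}f(0)$ and $g=f-b$. Then $g(0)^2\le0$, so (2) with $F=g^2$ gives
$$\int_Pf^2+b^2|P|=\int_Pg^2\le k\|g\|^2=k\|f\|^2+kb^2|P| .$$
Since $k<1$, we obtain $\kappa(P)\le k$.

By Lemma 1, the spectrum of $S$ lies in the set (1), so it equals that set. In particular $\beta^2=(1-k)/2$. Lemma 1 with $\sigma=\beta^2$ then gives $\kappa(P)\ge k$.

**Korn's constant.** It remains to show $K=2/\beta^2$. This identity is due to [HP] for smooth simply connected domains. Here is a proof that applies to $P$.

For $u\in H^1$ and $h=\partial u$,
$$|\nabla u|^2=2|h|^2+2|\bar\partial u|^2,\qquad|\varepsilon(u)|^2=|\nabla u|^2-2(\operatorname{Im}h)^2 .$$
Given $h\in L^2$, the minimum of $\|\bar\partial u\|$ subject to $\partial u=h$ is $\|Qh\|$. To see this, write $Qh=\partial v$ with $v\in H^1_0$. The identity $\langle\partial u,\partial v\rangle=\langle\bar\partial u,\bar\partial v\rangle$ gives the lower bound. It is attained by $v$ plus a holomorphic primitive of $h-Qh$.

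After multiplying $h$ by $-i$, we therefore have
$$K-1=\sup_{\operatorname{Re}h\in L^2_0}\frac{\|\operatorname{Re}h\|^2}{\|\operatorname{Im}h\|^2+\|Qh\|^2}.$$

For the upper bound, put $q=\operatorname{Re}h$ and $g=QS^{-1}q$. By (3), $\operatorname{Re}g=q$ and $\|g\|^2\le\beta^{-2}\|q\|^2$. Moreover
$$\|q\|^2=\operatorname{Re}\langle Qh,g\rangle-(\operatorname{Im}h,\operatorname{Im}g)\le\big(\|Qh\|^2+\|\operatorname{Im}h\|^2\big)^{1/2}\big(2\|g\|^2-\|q\|^2\big)^{1/2}.$$
Hence $K-1\le2\beta^{-2}-1$.

For the lower bound, take $q\in L^2_0$ with $\|q\|=1$, and put $s=(Sq,q)$ and $h=2q-Qq$. Then
$$\|\operatorname{Re}h\|\ge2-s,\qquad\|Qh\|^2=s,\qquad\|\operatorname{Im}h\|^2\le s-s^2 .$$
Thus $K-1\ge2/s-1$. Letting $s\to\beta^2$ completes the proof. ∎

## 5. Proof of Theorem B

Let $R=(0,a)\times(0,b)$, with $r=b/a\in[2/3,3/2]$. By (1), it suffices to prove $S\ge\frac12-\frac1\pi$. We apply a weighted Schur test to single-layer potentials. A Schur test for a different matrix is used in [L3].

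### 5.1. Reduction to single layers

Let $X$ be the space of fields in $H^1(R)^2$ with zero normal trace, normed by $\|\nabla v\|$. By reflection, these are mean-zero fields on the torus with periods $2a$ and $2b$. Their Fourier series show that $\operatorname{div}:X\to L^2_0$ satisfies $\operatorname{div}\operatorname{div}^*=I$.

Decompose $X=H^1_0(R)^2\oplus\mathcal H$, and let $\Pi$ be the orthogonal projection onto $\mathcal H$. The space $\mathcal H$ consists of the single-layer potentials, for the pseudoinverse of the torus Laplacian, of tangential densities on $\partial R$ extended by reflection. Since $u_q=(I-\Pi)\operatorname{div}^*q$,
$$I-S=(\operatorname{div}\Pi)(\operatorname{div}\Pi)^* .\tag{6}$$

All these operators respect the four parity classes of the pressure about the centre of $R$. Put
$$\mathcal B(v)=2\|\operatorname{div}v\|^2-\|\nabla v\|^2 .$$
By (6), the desired bound holds in a class if $\mathcal B(v)\le\frac2\pi\|\nabla v\|^2$ on the corresponding part of $\mathcal H$.

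Separation of variables gives an orthonormal basis $e_m^\pm,f_n^\pm$ ($m,n\ge1$) of $\mathcal H$. With $\xi=m\pi/a$, the fields $e_m^+$ and $e_m^-$ are the normalizations of
$$\big(\sin(\xi x_1)\cosh(\xi(x_2-b/2)),\,0\big),\qquad\big(\sin(\xi x_1)\sinh(\xi(x_2-b/2)),\,0\big).$$
Before normalization, both have squared norm $\frac a2\xi\sinh(\xi b)$. The fields $f_n^\pm$ are defined by exchanging the two coordinates, with $\eta=n\pi/b$.

Put
$$d(s)=\frac{\pi s}{\sinh\pi s},\qquad\tau(s)=\tanh\frac{\pi s}2,\qquad G(s,n)=\frac{4s^2n}{(s^2+n^2)^2}.$$
Direct integration gives $\mathcal B(e_m^\pm)=\pm d(mr)$ and $\mathcal B(f_n^\pm)=\pm d(n/r)$. The only off-diagonal terms couple an $e_m$ and an $f_n$ of the same class. For these,
$$|(\operatorname{div}e_m,\operatorname{div}f_n)|=\frac{4(\xi\eta)^{3/2}}{(\xi^2+\eta^2)^2}\sqrt{\frac{t_mt'_n}{ab}},$$
where $t_m=\tau(mr)^{\pm1}$ for $e_m^\pm$ and $t'_n=\tau(n/r)^{\pm1}$ for $f_n^\pm$.

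Let $v=\sum A_me_m+\sum B_nf_n$ lie in one class, and let $w_m>0$ be weights. Apply
$$2|UV|\le\frac a{bw_m}U^2+\frac{bw_m}aV^2\quad\text{with}\quad U=A_m\sqrt{t_m\xi/a},\quad V=B_n\sqrt{t'_n\eta/b}.$$
The off-diagonal part of $\mathcal B(v)$ then has absolute value at most
$$\frac2\pi\sum_mA_m^2\frac{t_m}{w_m}\sum_nG(mr,n)+\frac2\pi\sum_nB_n^2t'_n\sum_mw_mG(n/r,m).\tag{7}$$

### 5.2. The classes of equal parity

Write $y=s^2$, and define
$$E(s)=\sum_{n=2,4,\dots}G(s,n),\qquad H(s)=\frac{1-\frac\pi2d(s)}{\tau(s)}=\frac{\sinh\pi s-\pi^2s/2}{\cosh\pi s-1}.$$
Telescoping the inequality
$$\frac{4n}{(y+n^2)^2}\le\frac1{y+n(n-2)}-\frac1{y+n(n+2)}$$
gives, for $N\ge2$,
$$\sum_{j\ge0}G(s,N+2j)\le\frac y{y+N(N-2)}.\tag{8}$$
With $N=4$, this yields $E(s)\le1-(1+y/4)^{-2}(1+y/8)^{-1}$. For $y\ge1$, Euler's product for $\sinh$ gives
$$1/d(s)\ge(1+y)(1+y/4)(1+y/8)\ge\tfrac\pi2(1+y/4)^2(1+y/8).$$
Therefore
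$$E(s)\le1-\tfrac\pi2d(s)\le H(s)\qquad(s\ge1).\tag{9}$$

The even–even class is spanned by $e_m^+$ and $f_n^+$ with $m,n$ even. All its arguments $mr$ and $n/r$ exceed $1$. So (7) with $w_m=1$, together with (9), gives the two-sided bound $|\mathcal B(v)|\le\frac2\pi\|\nabla v\|^2$. By (6), the nonzero spectrum of $I-S$ in this class lies in $[\frac12-\frac1\pi,\frac12+\frac1\pi]$. This settles the even–even class.

Now let $\sigma\in(0,1)$ be in the spectrum of $S$ in the odd–odd class. Take unit vectors $q_n$ in that class with $(S-\sigma)q_n\to0$. The functions $Cq_n$ are even–even. By (3),
$$\|Cq_n\|^2\to\sigma(1-\sigma)>0,\qquad (I-S-\sigma)Cq_n\to0 .$$
So $\sigma$ belongs to the spectrum of $I-S$ in the even–even class, and $\sigma\ge\frac12-\frac1\pi$.

### 5.3. The mixed classes

The range of $r$ is invariant under $r\mapsto1/r$. It therefore suffices to treat the class spanned by $e_m^+$ with $m$ odd and $f_n^-$ with $n$ even.

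For $s\ge1$ we have
$$1+\tfrac\pi2d(s)-\frac1{\tau(s)}=\frac{\pi^2s/2-1-e^{-\pi s}}{\sinh\pi s}>0 .$$
By (7), it is thus enough to find weights such that
$$E(mr)\le w_mH(mr)\quad(m\text{ odd}),\tag{10}$$
$$\sum_{m\text{ odd}}w_mG(s,m)\le1\quad(s\ge2/r).\tag{11}$$
We take $w_m=1$ for $m\ge7$, and choose the other weights as follows.

| Case | Range of $r$ | $w_1$ | $w_3$ | $w_5$ |
|---|---|---|---|---|
| I | $[2/3,\,0.69]$ | 0.99 | 0.85 | 0.96 |
| II | $[0.69,\,0.8]$ | 0.9 | 0.9 | 0.98 |
| III | $[0.8,\,1.5]$ | 0.748 | 1 | 1 |

**Proof of (10).** The conditions with $w_m=1$ follow from (9).

For the others, we first show that $H$ is increasing and concave for $s\ge2/3$. With $\mu=\pi s$,
$$H=1-\sum_{j\ge1}(\pi j\mu-2)e^{-j\mu},\qquad-\frac{d^2H}{d\mu^2}=\sum_{j\ge1}j^2(\pi j\mu-2-2\pi)e^{-j\mu}.$$
Each term of the first sum decreases for $\mu\ge2$, so $H$ increases. In the second sum only the first term can be negative, and only for $\mu<2.64$. On $[2\pi/3,2.64]$, that term exceeds $-1.8e^{-\mu}$. The second term exceeds $2e^{-\mu}$ there, because the log-concave function $4(2\pi\mu-2-2\pi)e^{-\mu}$ exceeds $2$ at both endpoints. Hence $H$ is concave.

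Next, (8) with $N=6$ gives
$$E(s)\le\bar E(y):=\frac{8y}{(y+4)^2}+\frac{16y}{(y+16)^2}+\frac y{y+24}.$$
The function $\bar E$ increases on $[0,16]$. Indeed, its middle term does, and the sum of the other two does because
$$3(y+4)^3-(y-4)(y+24)^2=2(y-8)^2(y+12)+16y+960>0 .$$
Each term of $\bar E$ is concave on $[0,8]$. On that interval, the tangents at $y=4/9$ and $y=2$ give
$$\bar E\le\lambda_1(y):=0.0378+0.4202y,\qquad\bar E\le\lambda_2(y):=0.3242+0.148y .$$

We use the following values.

| $s$ | $2/3$ | 0.69 | 0.8 | 1.03 | 1.5 | 2 | 2.07 | 3 |
|---|---|---|---|---|---|---|---|---|
| $H(s)>$ | 0.2270 | 0.2646 | 0.4189 | 0.6486 | 0.8827 | 0.9667 | 0.9722 | 0.9977 |
| $\lambda_1(s^2)\le$ | 0.2246 | 0.2379 | 0.3068 | 0.4836 | | | | |
| $\lambda_2(s^2)\le$ | | | | 0.4813 | 0.6572 | | | |

For $m=1$, the functions $w_1H(s)-\lambda_i(s^2)$ are concave, so it suffices to check them at endpoints. Use $\lambda_1$ on $[2/3,0.69]$, $[0.69,0.8]$ and $[0.8,1.03]$, and use $\lambda_2$ on $[1.03,1.5]$. The table shows that all endpoint values are positive.

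For $m=3,5$, monotonicity reduces (10) to four inequalities, which also follow from the table:
$$\bar E(2.07^2)<0.818<0.85H(2),\qquad\bar E(3.45^2)<0.953<0.96H(3),$$
$$\bar E(2.4^2)<0.872<0.9H(2.07),\qquad\bar E(16)=0.97<0.98H(3).$$

**Proof of (11).** By (8) with $N=7$, it suffices to show that
$$\frac{35}{y(y+35)}-\frac{4w_1}{(y+1)^2}-\frac{12w_3}{(y+9)^2}-\frac{20w_5}{(y+25)^2}\ge0\qquad(y\ge4/r^2).$$
Multiply by $y(y+35)(y+1)^2(y+9)^2(y+25)^2$. The result is $p(y)+1771875$, where $p$ has these exact coefficients.

| Case | $y^6$ | $y^5$ | $y^4$ | $y^3$ | $y^2$ | $y$ |
|---|---|---|---|---|---|---|
| I | 1.64 | 98.72 | 3545.64 | 11926.4 | −14960.2 | −3214932 |
| II | 1 | 61.6 | 3125.8 | 19920 | 165817.4 | −2591316 |
| III | 0.008 | −2.176 | 2166.888 | 29622.08 | 464279 | −1541400 |

In Cases I and II, $p$ has exactly one positive root, by Descartes' rule of signs. In Case I we have $p(8.4)>0$ and $4/r^2\ge8.4$. In Case II we have $p(6.25)>0$ and $4/r^2\ge6.25$.

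In Case III, both quadratics
$$0.008y^2-2.176y+2166.888,\qquad464279y^2-1541400y+1771875$$
have negative discriminant. So $p(y)+1771875>0$ for all $y>0$.

This proves (11) and Theorem B. ∎

## 6. Proof of Theorem C

Write $\Gamma=\{\zeta=re^{i\theta}:r>0,\ |\theta|<\omega/2\}$ and $k=k(\omega)$. Let $M=\Gamma\times(\mathbb R/\frac{2\pi}{|\xi|}\mathbb Z)$.

**Lemma 3.** *Let $h\in L^2(M)$ and $g\in L^2(M)^3$ be real, with $\nabla h=\operatorname{curl}g$ and $\operatorname{div}g=0$. Then*
$$\|h\|^2-\|g\|^2\le|k|\,\big(\|h\|^2+\|g\|^2\big).$$

*Proof.* The components of $h$ and $g$ are harmonic, hence smooth. Put $f=h+ig_3$ and $\phi=g_1+ig_2$. The equations become $2\bar\partial f=i\partial_3\phi$ and $2\partial\phi=i\partial_3f$. Therefore
$$\bar\partial(f^2)+\partial(\phi^2)=i\partial_3(f\phi).\tag{12}$$
This is the transverse part of Payne's conservation law [Pa]. The splitting into $f$ and $\phi$ appears in [L2].

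Consider the multiplier
$$m(\zeta)=\bar\zeta+(2ik\theta-\cos\omega)\zeta .$$
It vanishes for $\theta=\pm\omega/2$, and
$$\bar\partial m=1-ke^{2i\theta},\qquad\partial m=k+2ik\theta-\cos\omega .$$
Since $|2k\theta|\le|\sin\omega|$, we have $|\partial m|\le1+|k|$. In particular $m$ has bounded gradient, so $|m|$ is at most a constant times $\operatorname{dist}(\cdot,\partial\Gamma)$.

Let $\chi_n$ be a standard cutoff that removes the region within distance $1/n$ of $\partial\Gamma$ and the region $|\zeta|>n$. Then $m\nabla\chi_n$ is uniformly bounded and tends to zero pointwise. Test (12) with $m\chi_n$. By periodicity in $x_3$ and dominated convergence,
$$\int_Mf^2=k\int_Me^{2i\theta}f^2-\int_M\phi^2\,\partial m .$$
It follows that
$$\|h\|^2-\|g\|^2=\operatorname{Re}\int_Mf^2-\|\phi\|^2\le|k|\big(\|f\|^2+\|\phi\|^2\big),$$
which is the claim. ∎

To prove the theorem, define $\operatorname{div}u=D\cdot u$ and $\operatorname{curl}u=D\times u$ on $\Gamma$. Give $H^1_0(\Gamma;\mathbb C^3)$ the squared norm
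$$\|\nabla u\|^2+\xi^2\|u\|^2=\|\operatorname{div}u\|^2+\|\operatorname{curl}u\|^2 .$$
Under the Riesz isomorphism, $L_\sigma(\xi)$ is the operator $\operatorname{div}^*\operatorname{div}-\sigma$.

Suppose it is not invertible for some $\sigma\in(0,1)$. Then $\sigma$ lies in the spectrum of $\operatorname{div}\operatorname{div}^*$ on $L^2(\Gamma)$. Choose unit vectors $q_n$ with $(\operatorname{div}\operatorname{div}^*-\sigma)q_n\to0$, and put
$$u_n=\operatorname{div}^*q_n,\qquad h_n=\operatorname{div}u_n-q_n,\qquad g_n=\operatorname{curl}u_n .$$
Since $(D\cdot D)u_n=Dq_n$, we have $Dh_n=\operatorname{curl}g_n$ and $\operatorname{div}g_n=0$. As in Lemma 1,
$$\|h_n\|^2\to(1-\sigma)^2,\qquad\|g_n\|^2\to\sigma(1-\sigma).$$

Apply Lemma 3 to the real parts of $e^{i\xi x_3}h_n$ and $e^{i\xi x_3}g_n$. Passing to these real fields multiplies both squared norms by $\pi/|\xi|$. In the limit we obtain $1-2\sigma\le|k|$, that is, $\sigma\ge(1-|k|)/2$. ∎
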